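\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\Br}{{\mathrm{Br}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Sym}{{\mathrm{Sym}}}
\newcommand{\ov}{\overline}
\newcommand{\pf}{\noindent{\em Proof.} }

\begin{document}

\title[Hasse principle for points of small degree]{Failure of the Hasse
principle in every degree below the genus for curves of index one}
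\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Riemann--Roch theorem, a curve of genus $g\geq 2$ with a divisor of
degree one has a closed point of degree at most $g$. We show that over number
fields this bound is optimal in every genus, even for curves with points in
all completions. For the curves we construct, each of the first $g-1$
symmetric powers violates the Hasse principle. They form a Zariski dense subset
of the moduli space, and for $g\geq 3$ their gonality is $g+1$.
\end{abstract}

\maketitle

\section*{{\bfseries Introduction}}

Let $X$ be a smooth, projective, geometrically connected curve of genus
$g\geq2$ over a number field. The degrees of its closed points form the degree
set of $X$, and their greatest common divisor is its index; see \cite{VV} for
a survey. The index says little about the least degree of a point, an
invariant studied by Clark \cite{Cl1}, \cite{Cl2}. If the index is one, the
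Riemann--Roch theorem gives a point of degree at most $g$. Can this bound be
improved over number fields, at least for curves with points everywhere
locally?

Curves of small genus and index one without rational points are well known,
see Bremner, Lewis and Morton \cite{BLM} and Creutz, Viray and Voloch
\cite{CVV}. For large $g$ one has to exclude points of many degrees at once.
Bhargava, Gross and Wang \cite{BGW} proved that a given odd symmetric power
violates the Hasse principle for most locally soluble hyperelliptic curves of
large genus over $\Q$, but these curves have quadratic points. Frey's theorem
\cite{Fr}, which Clark applied to the Hasse principle in \cite{Cl1}, gives
finiteness rather than emptiness, and only in degrees below half of the
gonality. Li, Litt, Salter and Srinivasan \cite{LLSS} showed that the generic
curve of even genus $g>2$ with a divisor class of degree one has no rational
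point; the examples they deduce over number fields fail to have local points.
To our knowledge, the question above has not been answered for large $g$.

In this paper we show that the answer is negative in every genus. For each
$g\geq 2$ {\em there is a curve of genus $g$ over a number field which has
points in all completions, has index one, and has no closed point of degree
less than $g$} (Theorem \ref{main}). Its degree set is then
$\{g,g+1,\ldots\}$, and its only special divisor classes are the trivial and
the canonical one (Corollary \ref{cor}). The number field is constructed
together with the curve.

The difficulty is that no way is known to bound the Mordell--Weil rank of a
sufficiently general curve. We control instead the image of the Mordell--Weil
group in the component group at one bad place. By reciprocity, this needs only
the {\em existence} of certain Galois cohomology classes. Poitou--Tate duality
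gives classes which ramify at auxiliary primes, and we remove this ramification
by changing both the curve and its field of definition. In Section \ref{canc}
we show that sufficiently many copies of the same local condition cancel,
adapting the method of Moret-Bailly \cite{MB}. In Section \ref{real} we produce
these copies, choosing primes as in the Scholz--Reichardt theorem
(\cite{Se}, Ch.~2). In Section \ref{ab} we pass to abelian schemes over a base
of any dimension, by a variant of the moment method of Poonen and Slavov
\cite{PS}. In Section \ref{desc} we apply this to the universal Jacobian, using
Morita's computation of a cohomology group of the mapping class group and, as
in \cite{LLSS}, degenerate curves.

\section{{\bfseries Preliminaries}} \label{prel}

Throughout, $K$ is a totally imaginary number field, and all places are
finite. We use Hilbert's irreducibility theorem with approximation at finitely
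many places \cite{Ek}, and local and global duality (\cite{Mi}, Ch.~I).

Let $U$ be a smooth, affine, geometrically connected curve over $K$, and $F$
a finite commutative \'etale group scheme of order $N>1$ over $U$. Let $S$ be a
finite set of primes of $K$ containing the divisors of $N$, and $\cO$ the ring
of $S$-integers. We take $S$ so large that $U$ has a smooth model $\cU$ over
$\cO$ to which $F$ extends as a finite \'etale group scheme.

A {\em pair} over a $K$-scheme $Z$ is a couple $(b,\eta)$ with $b\in U(Z)$ and
$\eta\in H^1(Z,b^*F)$. A {\em global pair} is a pair over a finite \'etale
$K$-algebra; the places of such an algebra are those of its factors. Global
pairs are added by taking the product of the algebras. A pair $(b,\eta)$ over
a finite extension $k$ of $K_u$ is {\em negligible} if
\begin{itemize}
\item $\eta=0$, or
\item $u\notin S$, $b\in\cU(\cO_k)$, and $\eta$ is unramified.
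\end{itemize}

Embed $F$ into some $\GL_{a}$ over $U$, and put $Y=\GL_a/F$. This is a smooth
affine variety carrying a pair. By Hilbert's Theorem 90, the pairs over a field
$k$ are the $\GL_a(k)$-orbits in $Y(k)$. For $p$-adic $k$ we give the set of
pairs the quotient topology. By Krasner's lemma, the fibres of a finite \'etale
covering at nearby $k$-points are isomorphic. Hence $(b,\eta)\mapsto b$ is a
local homeomorphism, and being negligible is an open condition. A pair over a
variety $Z$ lifts to $Y$ Zariski locally, so its value at $z\in Z(k)$ depends
continuously on $z$.

\medskip

Let $C$ be a smooth affine curve over a perfect field $k$, not necessarily
connected. Let $\widehat C$ be its smooth completion, and
$\partial=\widehat C\setminus C$. We write $\Pic(\widehat C,\partial)$ for the
group of line bundles on $\widehat C$ with a trivialization on $\partial$. The
classes of degree $0$ on every geometric component are the $k$-points of a
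semi-abelian variety $J_\partial$, the generalized Jacobian. A section of such
a bundle is {\em normalized} if it equals $1$ on $\partial$. The divisors of
normalized sections are the effective divisors on $C$ in the given class.

Suppose that the degree is large on every geometric component. By the
Riemann--Roch theorem the normalized sections then form a non-empty affine
space, and the map from effective divisors to classes is smooth. In
characteristic $0$ the divisor of a general normalized section is reduced and
avoids any given finite set. If $k$ is $p$-adic, $NJ_\partial(k)$ is open in
$J_\partial(k)$.

\begin{lemma}\label{disc}
Let $k$ be a $p$-adic field, $p\nmid N$, and let $\Delta$ be the closed unit
disc over $k$. If $x,x'\in C(k)$ are images of $k$-points under an analytic map
$\Delta\to C^{\rm an}$, then $[x]-[x']\in N\Pic(\widehat C,\partial)$.
\end{lemma}

\pf Pull back multiplication by $N$ along the map
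$\Delta\to J_\partial^{\rm an}$ given by $y\mapsto[y]-[x']$. Over any finite
extension of $k$ we have $\Pic(\Delta)=0$, and every unit on $\Delta$ is a
constant times an $N$-th power. Hence the resulting $J_\partial[N]$-torsor is
geometrically trivial. It has a $k$-point above $x'$, so it is trivial. $\Box$

\section{{\bfseries Auxiliary primes: cancellation}} \label{canc}

We call a place above $u$ {\em simple} if its completion is $K_u$.

\begin{proposition}\label{cancel}
Let $Q$ be a finite set of primes outside $S$, and let $\omega_q$ be a pair over
$K_q$ for each $q\in Q$. There are neighbourhoods $\Omega_q$ of the $\omega_q$
with the following property. Let $v\notin Q$, and let $\Omega$ be an open set of
pairs over $K_v$. Suppose that some global pair lies in $\Omega$ at one simple
place above $v$, lies in $\Omega_q$ at $N$ simple places above each $q\in Q$, and
is negligible at all the remaining places. Then there is a pair over a finite
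field extension of $K$ which lies in $\Omega$ at one simple place above $v$ and
is negligible at all the other places.
\end{proposition}

\pf {\em The neighbourhoods.} Embed $Y$ into an affine space, and let
$\nu=\dim Y$. Choose $y_q\in Y(K_q)$ above $\omega_q$, a linear map
$\rho_q:Y_{K_q}\to\A^\nu$ \'etale at $y_q$, and distinct
$s_1,\ldots,s_N\in\cO_q$. By the inverse function theorem with parameters, there
are $\varepsilon>0$, a bounded neighbourhood $R_q$ of $\rho_q$ and a
neighbourhood $W_q$ of $y_q$ such that every $\rho\in R_q$ has an analytic
section over the closed polydisc of radius $\varepsilon$ about $\rho(y_q)$ whose
image contains $W_q$.

Shrink $W_q$ so that the following holds, with $\|\cdot\|$ the Gauss norm. If
$\rho\in R_q$, $y_1,\ldots,y_N\in W_q$, and the $s'_i$ are close to the $s_i$,
then the Lagrange polynomial $\lambda\in K_q[T]^\nu$ with
$\lambda(s_i')=\rho(y_i)$ satisfies $\|\lambda-\rho(y_q)\|\leq\varepsilon$. Let
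$\Omega_q$ be the image of $W_q$.

\smallskip

{\em An auxiliary curve.} Let $B$ be the algebra of the given global pair. We
call its $N$ distinguished places above $q$ the cluster at $q$. By weak
approximation in $\GL_a(B)$, the pair lifts to $y\in Y(B)$ whose components in
each cluster lie in $W_q$. Choose a linear map $\rho$ over $K$ which lies in
every $R_q$ and is \'etale at the points of $y$. Choose a generator $s$ of the
$K$-algebra $B$ whose components $s_i'$ in the cluster at $q$ are close to the
$s_i$, and whose other components above $q$ have absolute value $>1$.

There is $\tau\in K[T]^\nu$ such that
$$\tau(s)=\rho(y),\qquad \|\tau-\rho(y_q)\|\leq\varepsilon\ \text{ at each }q\in Q.$$
Indeed, over $K_q$ take $\lambda+T^j\prod_i(T-s_i')\,r_j(T)$, where $r_j$, of
degree less than $[B:K]-N$, is determined by the conditions at the places
outside the cluster. We have $r_j\to0$ as $j\to\infty$, so this works for large
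$j$. Now use weak approximation in the affine space of solutions of
$\tau(s)=\rho(y)$ of bounded degree.

Let $Y^\circ$ be the \'etale locus of $\rho$, and let
$C\subset\A^1\times Y^\circ$ be given by $\tau(T)=\rho$. It is \'etale over
$\A^1$, hence is a smooth affine curve. It carries a pair, and it contains
$z={\rm Spec}\,B$ as a divisor. The points of the cluster at $q$ lie on one
analytic disc in $C$. By Lemma \ref{disc} their sum lies in
$N\Pic(\widehat C_{K_q},\partial)$.

\smallskip

{\em Moving the divisor.} Fix reduced effective divisors $z_1,z_2$ on $C$,
disjoint from $z$ and of large degree on every geometric component. Put
$\cL=\cO_{\widehat C}(z+Nz_1+Nz_2)$. For a prime $u$ let $z_u$ be $z_{K_u}$ with
the cluster, if any, removed. We claim that $\cL$ has a normalized section over
$K_u$ whose divisor is reduced and consists of $z_u$ and of negligible points.

First, for a closed point $x$ of $C_{K_u}$ the divisor $Nx$ is a limit of reduced
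divisors made of negligible points. Indeed, let $k$ be the residue field of $x$,
and let ${\rm Spec}\,k[\alpha]$ be the $F$-torsor at $x$; it has degree $N$ over
$k$. Fix a local parameter at $x$. For small $c\in k^*$, the
$k[\alpha]$-point near $x$ with parameter $c\alpha$ defines a reduced divisor
close to $Nx$. The torsor at $x$ is trivial over $k[\alpha]$, hence so is the
torsor at this point.

Replace $Nz_1$ by such a divisor $t_1$, so close that the class of $t_1-Nz_1$ is
divisible by $N$. Then $\cL(-z_u-t_1)$ is $N$ times a class of large degree. So
$\cL$ is the class of $z_u+t_1+Nz_3$, where $z_3$ is reduced and disjoint from
$z_u+t_1$. Replace $Nz_3$ in the same way by $t_2$. This changes the class by an
arbitrarily small element of $J_\partial(K_u)$. The map from divisors to classes
is smooth at $t_1$, so a small displacement of $t_1$ restores the class. This
proves the claim.

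Choose a finite set $S'\supset S\cup Q\cup\{v\}$ such that, over the
$S'$-integers, $\widehat C$ has a smooth projective model, $z+z_1+z_2$ stays
disjoint from $\partial$, and the map to $\cU$ and the $F$-torsor extend to the
complement of $\partial$. By the Chinese remainder theorem, $\cL$ has a
normalized section over the $S'$-integers which is close to the section of the
claim at each $u\in S'$. Its divisor defines a global pair. This pair is
negligible outside $S'$ because the divisor does not meet $\partial$. Above $S'$
it is negligible by openness, except at one simple place above $v$, where it
lies in $\Omega$. Take the factor which contains this place. $\Box$

\section{{\bfseries Auxiliary primes: realization}} \label{real}

Assume now that $F$ is locally free over $\Z/h$, that $\mu_{2h}\subset K$, and
that $F$ has a constant fibre at some $K$-point of $U$. Fix an isomorphism
$\mu_h\simeq\Z/h$. Let $V\to U$ be the smallest connected Galois covering which
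trivializes $F$, with group $G$, and let $\Phi=F(V)$. By assumption $V$ has a
$K$-point $o$. A point $y\in V(B)$ and an element $\lambda\in B^*\otimes\Phi$
define, by Kummer theory, a pair $[y,\lambda]$ over $B$. We have
\begin{equation}\label{equiv}
[\sigma y,\sigma\lambda]=[y,\lambda]\qquad(\sigma\in G).
\end{equation}

Enlarge $S$ so that $\cO$ is principal, $V\to U$ extends to a finite \'etale
covering $\cV\to\cU$, the point $o$ is integral, and $\cV$ is the complement of a
finite \'etale divisor $\partial$ in a smooth projective curve $\widehat\cV$ over
$\cO$.

For $q\notin S$ the Hilbert symbol is a perfect alternating form on
$K_q^*/K_q^{*h}\simeq(\Z/h)^2$. If $a,a'$ is a basis with $(a,a')=1\in\Z/h$ and
$\lambda=a\otimes e+a'\otimes e'$, we put
$$s(\lambda)=e\wedge e'\in{\textstyle\bigwedge^2}\Phi.$$
This does not depend on the basis. If $\lambda=\sum a_j\otimes e_j$, then
$s(\lambda)=\sum_{i<j}(a_i,a_j)\,e_i\wedge e_j$.

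A prime $q\notin S$ is {\em good} if it has a generator $\pi_q\in\cO$ which is an
$h$-th power at all primes of $S$. A point $y\in\cV(\cO_q)$ is {\em good} if $q$
is good and the reduction of $[y]-[o]$ is divisible by $h$ in
$\Pic(\widehat\cV_{\F_q},\partial)$, where $\F_q$ is the residue field at $q$.

\begin{lemma}\label{good}
There is a connected Galois \'etale covering $\cV'\to\cU$ dominating $\cV$ such
that, if $q\notin S$ and $b\in\cU(\cO_q)$ lifts to $\cV'(\cO_q)$, then all lifts
of $b$ to $\cV$ are good.
\end{lemma}

\pf By class field theory, $q$ is good if it splits in the maximal abelian
extension of $K$ of exponent $h$ unramified outside $S$. Take a covering which
dominates this constant extension, and also a component of the pull-back to
$\cV$ of multiplication by $h$ on the generalized Jacobian of
$(\widehat\cV,\partial)$. $\Box$

\medskip

A finite family of pairs $\omega_q$ over $K_q$, for distinct primes $q$, is
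{\em realizable} if for any neighbourhoods of the $\omega_q$ there is a global
pair which lies in the given neighbourhood at one simple place above each $q$
and is negligible at all the other places.

\begin{proposition}\label{split}
$(i)$ If $q$ is good, $a\in K_q$ is a uniformizer and $e\in\Phi$, then the single
pair $[o,a\otimes e]$ is realizable.

$(ii)$ Let $Q$ be a finite set of primes. For $q\in Q$ let $y_q\in\cV(\cO_q)$ be
good and let $\lambda_q\in K_q^*\otimes\Phi$. Assume that $\sum s(\lambda_q)=0$.
Then the family $[y_q,\lambda_q]$ becomes realizable after adjoining finitely
many pairs as in $(i)$, at primes outside any given finite set.
\end{proposition}

\pf $(i)$ Take $c\in\cO$ close to $1+\pi_q$ at the primes of $S$ and close to
$a+\pi_q/a$ at $q$. In $K[x]/(x^2-cx+\pi_q)$ the element $x$ is an $h$-th power at
all places above $S$, is close to $a$ at one place above $q$, and is a unit
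elsewhere. Take the pair $[o,x\otimes e]$.

$(ii)$ Let $e_1,\ldots,e_r$ be a basis of $\Phi$, and write
$\lambda_q=\sum a_{qj}\otimes e_j$. By Dirichlet's theorem we can choose
successively $f_j\in K^*$ and new primes $q_j$ as follows. The element $f_j$ has
the class of $a_{qj}$ at each $q\in Q$, is an $h$-th power at the primes of $S$
and at $q_1,\ldots,q_{j-1}$, is a uniformizer at $q_j$, and is a unit elsewhere.
Dividing $f_j$ by powers of the $\pi_q$, $q\in Q$, shows that $q_j$ is good. For
$i<j$ the symbols $(f_i,f_j)$ at the primes of $Q$ add up to zero. By Hilbert
reciprocity the symbol at $q_j$ vanishes, so $f_i$ is an $h$-th power at $q_j$.
Thus $f=\sum f_j\otimes e_j$ equals $\lambda_q$ at $q\in Q$ and $f_j\otimes e_j$
at $q_j$. Put $Q'=Q\cup\{q_1,\ldots,q_r\}$ and $y_{q_j}=o$.

Let $d\equiv1\bmod h$ be large, let $\cL=\cO_{\widehat\cV}(d\cdot o)$, and let
$q\in Q'$. Since $y_q$ is good, the reduction of $\cL$ has a normalized section
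with divisor $\ov y_q+hz$, where $\ov y_q$ is the reduction of $y_q$, and $z$ is
effective of degree $(d-1)/h$ and does not contain $\ov y_q$. On the closed fibre
$\cL(-\partial-\ov y_q-z_{\rm red})$ has no $H^1$. Hence this section lifts to a
normalized section $\varphi_q$ over $\cO_q$ vanishing on $y_q$. For the same
reason we can add to $\varphi_q$ a multiple of $\pi_q$, keeping these properties,
so that $\varphi_q\notin\mathfrak m_x^2\cL$ for all $x\in z$. The zero scheme of
$\varphi_q$ is then regular, and at these points its ramification index over
$\cO_q$ is divisible by $h$.

Take a normalized section of $\cL$ over $\cO$ which is close to every
$\varphi_q$. Its zero scheme is finite over $\cO$ and lies in $\cV$. The generic
fibre is a point $y$ of $V$ with values in a finite \'etale algebra. The pair
$[y,f]$ is close to $[y_q,f]$ at one simple place above each $q\in Q'$. At the
other places above $Q'$ the valuations of the $f_j$ are divisible by $h$. Outside
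$S\cup Q'$ the $f_j$ are units, and above $S$ they are $h$-th powers. So the pair
is negligible at all these places. $\Box$

\medskip

Now let $h=2m$, and put $F_1=F[m]$ and $F_1^\vee={\rm Hom}(F_1,\mu_m)$.

\begin{theorem}\label{curve}
Let $v\in S$, and let $(b_v,\eta_v)$ be a pair for $F_1$ over $K_v$. Assume that
$\eta_v$ is unramified and is orthogonal to $b_v^*H^1(U,F_1^\vee)$. Let $\Omega$ be
a neighbourhood of the induced pair for $F$. Then there is a pair for $F$ over a
finite field extension of $K$ which lies in $\Omega$ at one simple place above $v$
and is negligible at all the other places.
\end{theorem}

\pf Let $V'$ be the generic fibre of $\cV'$, and $G'=\Gal(V'/U)$. Apply Hilbert's
theorem to a function on $U$ which is \'etale at $b_v$. We get a closed point
$b_0\in U$ with residue field $L_0$ such that the fibre of $V'$ at $b_0$ is a
field $M$, and $b_0$ is close to $b_v$ at a simple place $w$ above $v$. Let
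$\eta_w$ be the class at $b_0$ close to $\eta_v$. It is unramified and orthogonal
to the finite group $H^1(G',F_1^\vee)=H^1(M/L_0,F_1^\vee)$.

Let $T$ be the set of places of $L_0$ above $S$ and of those where $b_0$ is not
integral. Only finitely many $\xi\in H^1(L_0,F_1^\vee)$ are unramified outside
$T$. For each such $\xi$ with non-zero restriction to $M$, Chebotarev's theorem
gives a simple place outside $T$ which splits in $M$ and at which $\xi\neq0$. We
take these places above distinct primes of $K$, which form a set $Q$. A class
which is unramified outside $T$ and vanishes at the chosen places comes from
$H^1(M/L_0,F_1^\vee)$. By Poitou--Tate duality there is therefore
$\eta_0\in H^1(L_0,F_1)$ which equals $\eta_w$ at $w$, vanishes at the other
places of $T$, and is unramified outside $T$ and the chosen places.

By Lemma \ref{good}, at the chosen place above $q$ the pair $(b_0,\eta_0)$ has the
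form $[y_q,\lambda_q]$, with $y_q$ good. As $\eta_0$ has coefficients in $F_1=2F$,
we can write $\lambda_q=a\otimes2e_q+a'\otimes2e_q'$ with $(a,a')=1$. Let $\beta$
be a $G$-invariant alternating form on $2\Phi\simeq\Phi/m$ with values in $\Z/m$.
The class $\beta(\eta_0\cup\eta_0)\in\Br(L_0)$ vanishes wherever $\eta_0$ is
unramified. At the chosen place above $q$ its invariant is $2\beta(2e_q,2e'_q)$.
By reciprocity, $2\sum e_q\wedge e_q'$ vanishes in $(\bigwedge^2\Phi)_G/m$. Hence
$\sum s(\lambda_q)=4\sum e_q\wedge e'_q$ vanishes in $(\bigwedge^2\Phi)_G$, that is,
$$\sum_{q\in Q}s(\lambda_q)=\sum_j(\sigma_j\theta_j-\theta_j)$$
with $\sigma_j\in G$ and decomposable $\theta_j\in\bigwedge^2\Phi$.

For each $j$ choose two new primes at which all points of the orbit $Go$ are good;
this is possible by Lemma \ref{good}. Choose $\lambda_j$ at the first prime with
$s(\lambda_j)=\theta_j$, and $\lambda_j'$ at the second with
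$s(\lambda'_j)=-\theta_j$. Proposition \ref{split} $(ii)$ applies to each of the
families
$$\big\{(y_q,\lambda_q),\ (o,\lambda_j),\ (\sigma_jo,\sigma_j\lambda'_j)\big\}
\quad\text{and}\quad\big\{(o,\lambda_j),\ (o,\lambda'_j)\big\}.$$
It adjoins two sets of new primes $Q_1$ and $Q_2$, which we take disjoint. By
(\ref{equiv}) the two families define the same pairs at their common primes.

All local pairs are now fixed, so Proposition \ref{cancel} provides neighbourhoods
of them. With these neighbourhoods, add to $(b_0,\eta_0)$ the following global
pairs: $N-1$ realizations of the first enlarged family, one of the second, one
realization of each single pair adjoined at $Q_1$, and $N-1$ realizations of each
single pair adjoined at $Q_2$. Every auxiliary local pair occurs exactly $N$ times
in the sum, and Proposition \ref{cancel} finishes the proof. $\Box$

\section{{\bfseries Abelian schemes}} \label{ab}

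Let $P$ be a smooth, affine, geometrically connected variety of dimension
$l\geq2$ over $K$, with a point $o\in P(K)$. Let $\Omega\subset P(K_v)$ be open
and non-empty. In this section a bar denotes extension of scalars to $\ov K$.

\begin{lemma}\label{lef}
Let $F$ be a finite commutative \'etale group scheme over $P$ with
$H^0(\ov P,F)=0$. There is a smooth, geometrically connected closed curve
$U\subset P$ through $o$ such that $U(K_v)$ meets $\Omega$ and
$H^1(P,F)\to H^1(U,F)$ is surjective.
\end{lemma}

\pf Embed $P$ into an affine space. Let $T$ be the space of $(l-1)$-tuples of
polynomials of degree at most $4$ vanishing at $o$, and
$$I=\{(x,t)\in (P\setminus o)\times T\ |\ t(x)=0\}.$$
This is a vector bundle over $P\setminus o$, so $H^1(\ov I,F)=H^1(\ov P,F)$. Let
$W\to\ov P$ be a connected Galois covering which trivializes $F$.

Let $Z\subset\ov I$ be a prime divisor whose image has closure $Z'$ of codimension
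$c\geq1$ in $\ov T$. We claim that $W\times_{\ov P}Z$ is irreducible. Let $k$ be
the number of its components. Reduce modulo a large prime, and work over large
finite fields $\F_q$ over which everything is defined. For $t\in T(\F_q)$ let
$n(t)$ be the number of $\F_q$-points of $W$ above $I_t$. The events $t(x)=0$,
$x\neq o$, have probability $q^{1-l}$, and any four of them are independent. So
$n(t)$ has mean $(1+o(1))q$, by the Lang--Weil estimate, and fourth central moment
$O(q^2)$. On the other hand $\dim Z=\dim T$, so the mean of $n(t)$ on $Z'(\F_q)$
is at least $(k+o(1))q^c$. Unless $k=c=1$, convexity shows that $Z'(\F_q)$
contributes $\gg q^{3c}$ to the fourth moment, which is impossible. This proves
the claim.

Thus $F$ has no non-zero section at the generic point of any such $Z$. By the
Gysin sequence and purity, $H^1(\ov I_{T^\circ},F)=H^1(\ov I,F)$ for every dense
open $T^\circ\subset T$. By Bertini's theorems we can choose $T^\circ$ so that for
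$t\in T^\circ$ the curve $I_t\cup\{o\}$ is smooth and its inverse image in $W$ is
geometrically connected. Then $H^0(\ov I_t,F)=0$. Shrinking $T^\circ$, we may
assume that the groups $H^1(\ov I_t,F)$ are the stalks of a locally constant first
direct image. By the Leray spectral sequence, its geometric sections form the
group $H^1(\ov P,F)$.

The set of $t\in T^\circ(K_v)$ for which $I_t(K_v)$ meets $\Omega$ has non-empty
interior. By Hilbert's theorem it contains a $K$-point $t$ at which the Galois
group acts on $H^1(\ov I_t,F)$ through the full monodromy group. Taking Galois
invariants and using the vanishing of $H^0$, we get $H^1(I_t,F)=H^1(P,F)$. Take
$U=I_t\cup\{o\}$. $\Box$

\medskip

For an abelian scheme $A$ we write $\kappa_n$ for the Kummer map, with values in
the first cohomology of $A[n]$.

\begin{theorem}\label{control}
Let $A\to P$ be a principally polarized abelian scheme, and let $n\mid m$ be
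positive integers. Assume that $\mu_{4m}\subset K$, $v\nmid 2m$,
$H^0(\ov P,A[m])=0$, and $A_o[2m]$ is constant. Assume also that for each
$b\in\Omega$ the image of
$$H^1(P,A[m])\longrightarrow H^1(K_v,A_b[n]),$$
induced by multiplication by $m/n$, consists of unramified classes.

Then there are a finite extension $L/K$ with a simple place $w$ above $v$, a point
$b\in P(L)$ lying in $\Omega$ at $w$, and an integer $c\geq1$, with the following
property. Let $L'/L$ be a finite extension with a place $w'\mid w$ such that
$L'_{w'}=K_v$ and all the other places above $w$ have residue degree divisible by
$c$. If an adelic point $(x_u)$ of $A_b$ over $L'$ is orthogonal to the Brauer
group, then $\kappa_n(x_{w'})$ is unramified.
\end{theorem}

\pf Choose $U$ by Lemma \ref{lef} for $A[m]$, and $b_v\in U(K_v)\cap\Omega$. Let
$\eta_v=(\eta_{v,1},\ldots,\eta_{v,r})$ list all the unramified classes in
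$H^1(K_v,A_{b_v}[n])$. Put $F=A[2m]^r$, so that $F_1=A[m]^r\simeq F_1^\vee$. Take
$S$ containing $v$ and so large that $A$ extends to an abelian scheme over $\cU$.

Inclusion of torsion subgroups is dual to multiplication, and the unramified
classes in $H^1(K_v,A_{b_v}[n])$ form their own annihilator. Hence $\eta_v$, viewed
with coefficients in $F_1$, satisfies the hypotheses of Theorem \ref{curve}. We
obtain $L$, $w$, $b$ and classes $\eta_1,\ldots,\eta_r\in H^1(L,A_b[2m])$. If the
neighbourhood is small enough, then $b\in\Omega$, and at $w$ the $\eta_i$ are the
images of all the unramified classes in $H^1(K_v,A_b[n])$. Choose $c$ so that
these die in the unramified extension of $K_v$ of degree $c$.

The cup product of $\eta_i$ with the torsor $[2m]:A_b\to A_b$ is a Brauer class on
$A_b$, with value $\eta_i\cup\kappa_{2m}(x_u)$ at $x_u$. This vanishes for
$u\neq w'$: either $\eta_i$ is zero at $u$, or $A_b$ has good reduction at
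$u\nmid 2m$ and both classes are unramified. So it vanishes at $w'$ too. Therefore
$\kappa_n(x_{w'})$ is orthogonal to all unramified classes, and hence is
unramified. $\Box$

\section{{\bfseries Descent on curves of index one}} \label{desc}

Fix $g\geq2$ and put $n=2g-2$. Let $P_0$ be the variety of smooth projective
curves of genus $g$ with a basis of tricanonical forms, and $\cX\to P_0$ the
universal curve. The variety $\Sym^{2g-1}(\cX/P_0)$ is smooth, quasi-projective
and geometrically connected over $\Q$. By Jouanolou's trick, there is an affine
variety $P$ which is a torsor under a vector bundle over it. Over $P$ we have a
family of curves $X_b$ with canonical class $\omega$ and Jacobian $J$. The
universal divisor minus $\omega$ is a line bundle $D$ of degree one. Put
$$R=nD-\omega\in J(P).$$
The geometric monodromy of $J$ is ${\rm Sp}_{2g}(\Z)$, so $J[m]$ has no non-zero
geometric section for any $m$.

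\begin{lemma}\label{morita}
There is a multiple $m$ of $n$ such that, for every number field $K$, the image of
$H^1(P_K,J[m])\to H^1(P_K,J[n])$ is generated by $\kappa_n(R)$.
\end{lemma}

\pf Let $H$ be the first integral homology of a closed surface of genus $g$, and
$\Gamma$ the mapping class group with one marked point. Morita \cite{Mo} proved
that $H^1(\Gamma,H)$ is infinite cyclic, and that a generator restricts on the
fundamental group of the surface to $\pm(2g-2)$ times the Hurewicz map.

The group $\pi_1(\cX(\C))$ is a central extension of $\Gamma$, and $H^\Gamma=0$.
Hence $H^1(\cX(\C),H)=H^1(\Gamma,H)$. The variety $P(\C)$ has the same fundamental
group as $\Pic^1_{\cX/P_0}(\C)$, and this is a quotient of $\pi_1(\cX(\C))$ by the
Abel--Jacobi map. So $H^1(P(\C),H)$ injects into $H^1(\Gamma,H)$. On a fibre of
$\cX$ the section $R$ is the map $x\mapsto nx-\omega$, which is multiplication by
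$2g-2$ on homology. Thus the class of $R$ generates $H^1(P(\C),H)$.

Consider the exact sequences
$$0\to H^1(P(\C),H)/m\to H^1(P(\C),H/m)\to H^2(P(\C),H)[m]\to0.$$
Reduction from $m$ to $n$ acts on the last term as multiplication by $m/n$. Choose
$m/n$ to kill the torsion of the finitely generated group $H^2(P(\C),H)$. This
proves the assertion over $\C$. It follows over $K$, since $H^1(P_K,J[n])$ injects
into $H^1(P(\C),H/n)$. $\Box$

\begin{lemma}\label{local}
Let $v\nmid n$ be a prime of $K$ with sufficiently large residue field. There is a
non-empty open set $\Omega\subset P(K_v)$ such that for $b\in\Omega$:
\begin{enumerate}
\item[$(i)$] $X_b(K_v)\neq\emptyset$, and $\kappa_n(R_b)$ is unramified;
\item[$(ii)$] $\kappa_n(E-dD_b)$ is ramified for every effective divisor $E$ on
$X_b$ of degree $d$ with $1\leq d\leq g-1$.
\end{enumerate}
\end{lemma}

\pf The points with unramified Kummer class form an open and closed subset of the
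total space $J(K_v)$, and the relative symmetric powers are proper over $P$. So
both conditions are open, and it is enough to find one $b$.

Glue $g$ disjoint pairs of rational points on the projective line over the residue
field. Deformations of this stable curve are unobstructed, and its nodes can be
smoothed independently \cite{DM}. So it lifts to a curve over $\cO_v$ with local
equation $xy=\pi^n$ at each node, where $\pi$ is a uniformizer. Let $X$ be the
generic fibre. The closed fibre of its minimal regular model consists of a central
line $\Gamma_0$ and $g$ chains $\Gamma_{i,1},\ldots,\Gamma_{i,n-1}$, each joined to
$\Gamma_0$ at both ends. All multiplicities are one. For a line bundle $E$ on this
model put
$$c_i(E)=\sum_{j=1}^{n-1}j\deg(E|_{\Gamma_{i,j}})\in\Z/n,\qquad i=1,\ldots,g.$$
The $c_i$ vanish on vertical divisors, so they are defined on $\Pic(X)$. They
identify the component group of the Jacobian with $(\Z/n)^g$
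(\cite{BLR}, Sect.~9.6). Over the maximal unramified extension of $K_v$, the points
of the identity component of the N\'eron model form an $n$-divisible group. Hence,
for a point $x$ of the Jacobian, $\kappa_n(x)$ is unramified if and only if all
$c_i(x)$ vanish.

By Hensel's lemma choose $x_0,\ldots,x_g\in X(K_v)$, with $x_0$ reducing to
$\Gamma_0$ and $x_i$ to $\Gamma_{i,1}$. Let $D=x_1+\cdots+x_g-(g-1)x_0$. The class
$D+\omega$ is effective, so $(X,D)$ comes from a point $b\in P(K_v)$. We have
$c_i(D)=1$ and $c_i(\omega)=0$ for all $i$, which gives $(i)$. The closure of an
effective divisor $E$ of degree $d<g$ misses at least one of the $g$ chains. For
this chain $c_i(E-dD)=-d$, which is not zero modulo $2g-2$. $\Box$

\begin{theorem}\label{main}
For every $g\geq2$ there is a smooth, projective, geometrically connected curve $X$
of genus $g$ over a number field such that
\begin{enumerate}
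\item[$(i)$] $X$ has points in all completions and has a divisor of degree $1$;
\item[$(ii)$] for $1\leq d\leq g-1$ the Brauer--Manin set of $\Sym^dX$ is empty.
\end{enumerate}
In particular, $X$ has no closed point of degree less than $g$. Such curves form a
Zariski dense subset of the moduli space of curves of genus $g$.
\end{theorem}

\pf Take $m$ from Lemma \ref{morita}. Choose a number field $K\supset\mu_{4m}$ with
a point $o\in P(K)$ at which $J[2m]$ is constant. Choose $v\nmid2m$ and $\Omega$ as
in Lemma \ref{local}. We can shrink $\Omega$ to avoid any given proper closed subset
of the moduli space, which will give the density.

By Lemmas \ref{morita} and \ref{local} $(i)$, Theorem \ref{control} applies to $J$.
It gives $L$, $w$, $b$ and $c$. The curve $X_b$ over $L$ has a divisor of degree
one. It has points at $w$, at the archimedean places, which are complex, and at all
other places outside a finite set $\Sigma$.

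For $u\in\Sigma$ the degrees of the closed points of $X_b$ over $L_u$ are coprime.
So every large integer is the degree of an \'etale $L_u$-algebra $B_u$ with
$X_b(B_u)\neq\emptyset$. Choose the $B_u$ of one large degree $e\equiv1\bmod c$.
Let $B_w$ be the product of $L_w$ and its unramified extension of degree $e-1$. At
one further place prescribe a field of degree $e$. By weak approximation and
Krasner's lemma there is a field $L'$ of degree $e$ over $L$ with these local
algebras.

The curve $X=X_b\times_LL'$ satisfies $(i)$. Let $1\leq d\leq g-1$, and suppose that
$(E_u)$ lies in the Brauer--Manin set of $\Sym^dX$. Then $(E_u-dD_b)$ lies in that
of the Jacobian. By Theorem \ref{control}, $\kappa_n(E_{w'}-dD_b)$ is unramified at
the simple place $w'$ above $w$. This contradicts Lemma \ref{local} $(ii)$. $\Box$

\begin{corollary}\label{cor}
Let $X$ be as in Theorem \ref{main}. Its degree set is $\{d\ |\ d\geq g\}$. If $E$
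is a divisor on $X$ whose class is neither $0$ nor $\omega$, then
$$h^0(E)=\max(0,\ \deg E+1-g).$$
If $g\geq3$, the gonality of $X$ over its ground field is $g+1$.
\end{corollary}

\pf There are effective divisors of every degree $d\geq g$. For $d<2g$ such a
divisor is a closed point, since each of its components has degree at least $g$.
For $d\geq2g$ it moves in a pencil without base points, and Hilbert's theorem
applies. If the formula fails, then $E$ and $\omega-E$ are both effective and
non-zero, and one of them has degree at most $g-1$. The formula shows that for
$g\geq3$ the least degree of a divisor with $h^0\geq2$ is $g+1$. $\Box$

\medskip

\noindent{\it Remark.} The proof allows the ground field to contain any given number
field, but it gives no useful bound on its degree. We do not know whether the
Riemann--Roch bound is attained in every genus over $\Q$, or over any one fixed
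number field.

\end{document}
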